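\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hab}{\mathcal{H}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}

\title[On Habiro's conjecture about units]{On Habiro's conjecture about the group of units of the cyclotomic completion of $\Z[q]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite[\S7]{Habiro04} Habiro conjectured that the only units of the ring $\Hab=\varprojlim\Z[q]/((1-q)\cdots(1-q^n))$ are the elements $\pm q^j$. We disprove this conjecture by constructing units as limits of products of Alexander polynomials of torus knots and of their inverses. We then show that $\Hab^*$ is the direct product of the conjectured group and of a copy of $\Z^{\N}$. Finally, we describe up to finite index which units of $\Z[q]/((q^N-1)^k)$ can be lifted to $\Hab^*$. There are two obstructions: a symmetry, and a relation among first derivatives which comes from Hilbert's reciprocity law.

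Our starting point is the method used by Del Corso and Dvornicich \cite{DD} for Fuchs' problem, which combines the Chinese Remainder Theorem with Dirichlet's unit theorem. As a consequence of our results, every unit of a cyclotomic field has a positive power which is a value of a unit of $\Hab$.
\end{abstract}

\maketitle

MSC: 16U60, 13B35, 11R18, 11R27.

\section{Introduction}

The subject of this paper is the Habiro ring
$$\Hab=\varprojlim_n\ \Z[q]/\big((1-q)(1-q^2)\cdots(1-q^n)\big),$$
about which the following conjecture was made in \cite[\S7]{Habiro04}:
\begin{itemize}
\item[]{\sl The only units of $\Hab$ are the elements $\pm q^j$ with $j\in\Z$.}
\end{itemize}
An element of $\Hab$ can be evaluated at every root of unity, and it is invertible exactly when all its values are algebraic units. The conjecture therefore predicts the answer to a concrete question:
\begin{itemize}
\item[]{\sl Which units of a cyclotomic ring $\Z[\zeta]$, or of a ring $\Z[q]/((q^N-1)^k)$, come from units of $\Hab$?}
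\end{itemize}

The ring $\Hab$ arose in quantum topology. Habiro \cite{Habiro08} attached to each integral homology $3$-sphere an element of $\Hab$ whose values are its Witten--Reshetikhin--Turaev invariants. In \cite{Habiro04} he proved that the elements of $\Hab$ are very rigid: each of them is determined by its values, and also by its Taylor series at a single root of unity. He also observed that non-trivial units do appear in certain completions of $\Z[q]$ in which some roots of unity are left out. Later Manin \cite{Manin} proposed $\Hab$ as a ring of analytic functions over the field with one element, and Garoufalidis, Scholze, Wheeler and Zagier \cite{GSWZ} introduced its analogue for a number field, together with modules of rank one over it. We know of no earlier proof or disproof of the conjecture.

For a single quotient of $\Hab$ much more is known. Higman \cite{Higman} found the torsion and the rank of the unit group of $\Z[q]/(q^N-1)$, and Bass \cite{Bass} and Hoechsmann \cite{Hoechsmann} gave explicit subgroups of finite index. In their work on Fuchs' problem, Del Corso and Dvornicich \cite[\S\S4--5]{DD} embed rings of this kind into products of cyclotomic rings and study the congruences which glue the factors together. These congruences leave few units of finite order, while a suitable power of a unit given by Dirichlet's theorem always satisfies them. Nilpotent elements are treated separately, by filtering with the powers of the nilradical.

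We apply this method to all the quotients of $\Hab$ at once. The difficulty is that the exponent needed to satisfy the congruences depends on the quotient, so that no unit is guaranteed to survive in the limit.

\smallskip
We shall call an element {\it symmetric} if it is fixed by $q\mapsto q^{-1}$. For coprime positive integers $a,b$ let
\begin{equation}\label{delta}
\Delta_{a,b}(q)=q^{-(a-1)(b-1)/2}\,\frac{(q^{ab}-1)(q-1)}{(q^a-1)(q^b-1)}\in\Z[q,q^{-1}]
\end{equation}
be the Alexander polynomial of the torus knot of type $(a,b)$. In Section \ref{nontrivial} we settle the conjecture (see Theorem \ref{lifting} and Corollary \ref{false}).

\smallskip
{\bf Theorem A}
{\sl Let $N,k,d\ge1$, and let $a$, $b$ and $N\cdot k!$ be pairwise coprime. Then some unit of $\Hab$ is congruent to $\Delta_{a,b}(q^d)$ modulo $(q^N-1)^k$.

In particular, some unit of $\Hab$ is congruent to $q-1+q^{-1}$ modulo $q^5-1$, and Habiro's conjecture is false.}
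\smallskip

The main point of the proof is a finite difference identity (Lemma \ref{difference}), which allows us to pass from one quotient to the next without raising to a power.

In Section \ref{structure} we determine the whole group (see Theorem \ref{group}).

\smallskip
{\bf Theorem B}
{\sl Let $U$ be the group of the symmetric units of $\Hab$ whose value at $1$ is $1$. Then
$$\Hab^*=\{\pm1\}\times q^{\Z}\times U,$$
and $U$ is isomorphic to the product $\Z^{\N}$ of countably many copies of $\Z$.}
\smallskip

In Section \ref{quotients} we turn to the second question. We call a unit $u$ {\it balanced} if the values of $qu'/u$ satisfy the linear relations of Definition \ref{defbal}, and we prove the following (see Theorem \ref{image} and Corollary \ref{values}).

\smallskip
{\bf Theorem C}
{\sl For all $N,k\ge1$, the image of $\Hab^*$ in $\Z[q]/((q^N-1)^k)$ is a subgroup of finite index of the group of the elements $\pm q^jv$, where $v$ is a symmetric and balanced unit.

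In particular, for every root of unity $\zeta$, the values at $\zeta$ of the units of $\Hab$ form a subgroup of finite index of $\Z[\zeta]^*$.}
\smallskip

To show that the units of $\Hab$ are balanced we use Iwasawa's formula for the Hilbert symbol and Brumer's theorem on $p$-adic logarithms. To show that there is no further obstruction, up to finite index, we use the non-vanishing of Dirichlet $L$-series at positive integers.

We do not compute the index in Theorem C in general. In the Appendix we bound it by a class number when $k=1$ and $N$ is an odd prime, and we show that it is not always $1$.

\section{Notation and preliminary results}

For $N,k\ge1$ we put
$$R_{N,k}=\Z[q]/((q^N-1)^k),$$
a free $\Z$-module of rank $Nk$. The polynomial $(1-q)\cdots(1-q^n)$ divides $(q^{n!}-1)^n$, and it is divisible by $(q^N-1)^k$ when $n\ge Nk$. Hence $\Hab$ is the inverse limit of the discrete rings $R_{N,k}$, with respect to the projections $R_{N',k'}\to R_{N,k}$ for $N\mid N'$ and $k\le k'$. For any fixed $N$, the pairs $(N\cdot j!,\,j)$ are cofinal. The element $q$ is invertible in all these rings, and $q\mapsto q^{-1}$ defines an involution $u\mapsto\bar u$ of each of them.

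We write $\mu_N$ for the group of the complex $N$-th roots of unity, and $\zeta_n$ for a root of unity of order $n$. If $u\in R_{N,k}$ and $\zeta\in\mu_N$, then $u(\zeta e^x)$ is well defined in $\C[[x]]/(x^k)$. In particular we have the value $u(\zeta)\in\Z[\zeta]$ and, for $k\ge2$, the derivative $u'(\zeta)\in\Z[\zeta]$.

\begin{lemma}\label{crt}
{\sl The map $R_{N,k}\to\prod_{\zeta\in\mu_N}\C[[x]]/(x^k)$ given by $u\mapsto(u(\zeta e^x))_\zeta$ is injective. An element of $R_{N,k}$, or of $\Hab$, is a unit if and only if all its values are algebraic units.}
\end{lemma}
\begin{proof}
By the Chinese Remainder Theorem the target is $R_{N,k}\otimes\C$, and this gives the injectivity. It also shows that multiplication by $u$ on $R_{N,k}$ has determinant $\prod_\zeta u(\zeta)^k$. This integer is $\pm1$ exactly when all the $u(\zeta)$ are units. Finally, if $u\in\Hab$ is invertible in every $R_{N,k}$, then its inverses are compatible.
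\end{proof}

The next lemma is a special case of the results of \cite{Habiro04}; we include a short proof.

\begin{lemma}\label{rigid}
{\sl If $y\in\Hab$ vanishes in $R_{N,1}$ for every $N$, then $y=0$.}
\end{lemma}
\begin{proof}
Suppose that, for some $k\ge1$, $y$ vanishes in $R_{N,k}$ for every $N$. For all $N,M$ we can write $y=(q^{NM}-1)^kh$ in $R_{NM,k+1}$. Since $q^{NM}-1\equiv M(q^N-1)$ modulo $(q^N-1)^2$, the image of $y$ in the free $\Z$-module $R_{N,k+1}$ is divisible by every $M$, so it is zero. We conclude by induction on $k$.
\end{proof}

For a complex power series $S$ with $S(0)\ne0$ we put
$$\delta_0S=\log|S(0)|,\qquad \delta_mS=\frac{d^m}{dx^m}\log\frac{S(x)}{S(0)}\Big|_{x=0}\quad(m\ge1).$$
For $u\in R_{N,k}^*$ and $0\le m<k$ we define a function $\lambda_m(u)\colon\mu_N\to\C$ by
$$\lambda_m(u)(\zeta)=\delta_m\big(u(\zeta e^x)\big).$$
For $m\ge1$ these are logarithmic derivatives in the sense of Kummer; for instance $\lambda_1(u)(\zeta)=\zeta u'(\zeta)/u(\zeta)$. Each $\lambda_m$ takes products to sums.

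The following proposition is the form in which we use the method of \cite{DD}.

\begin{prop}\label{filtration}
{\sl For $1\le m\le k$ let $V_m=1+(q^N-1)^mR_{N,k}$.

i) The group $R_{N,k}^*/V_1$ embeds into $\prod_{n\mid N}\Z[\zeta_n]^*$, which is finitely generated of rank
$$\rho(N)=\sum_{n\mid N,\ n>2}\Big(\frac{\phi(n)}2-1\Big).$$

ii) For $1\le m<k$, the map $u=1+(q^N-1)^mh\mapsto h$ induces an isomorphism of $V_m/V_{m+1}$ with the additive group of $R_{N,1}$, and $\lambda_m(u)(\zeta)=m!\,N^mh(\zeta)$.

In particular, $R_{N,k}^*$ is finitely generated and $V_1$ is torsion-free.}
\end{prop}
\begin{proof}
The embedding in (i) comes from Lemma \ref{crt} with $k=1$, and the rank is given by Dirichlet's unit theorem. The isomorphism in (ii) follows from $2m\ge m+1$. The last formula follows from $u(\zeta e^x)\equiv1+N^mh(\zeta)x^m\pmod{x^{m+1}}$.
\end{proof}

Throughout the paper
$$U=\{u\in\Hab^*\mid \bar u=u,\ u(1)=1\},$$
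and $U_{N,k}$ is the image of $U$ in $R_{N,k}^*$.

\section{Non-trivial units}\label{nontrivial}

The Laurent polynomials \eqref{delta} are symmetric and satisfy $\Delta_{a,b}(1)=1$ and $\Delta_{a,b}=\Delta_{b,a}$. Modulo $q^N-1$ they are essentially the units considered in \cite{Hoechsmann}.

\begin{theo}\label{lifting}
{\sl Let $N,k,d\ge1$, and let $a$, $b$ and $N\cdot k!$ be pairwise coprime positive integers. Then the class of $\Delta_{a,b}(q^d)$ belongs to $U_{N,k}$.}
\end{theo}

In the two lemmas below, $a,b,M$ are pairwise coprime positive integers and $d,j\ge1$. For a root of unity $\zeta$ we put
$$S_\zeta(x)=e^{-x/2}(\zeta e^x-1)\quad(\zeta\ne1),\qquad S_1(x)=e^{-x/2}\,\frac{e^x-1}{x},$$
and $P_m(\zeta)=\delta_mS_\zeta$. If $f$ is a function on roots of unity and $c\ge1$, we write $(\sigma_cf)(\zeta)=f(\zeta^c)$.

\begin{lemma}\label{unit}
{\sl $\Delta_{a,b}(q^d)$ is a unit of $R_{M,j}$, and for $0\le m<j$ we have, on $\mu_M$,
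\begin{equation}\label{lambda}
\lambda_m\big(\Delta_{a,b}(q^d)\big)=d^m(a^m\sigma_a-1)(b^m\sigma_b-1)\,\sigma_dP_m.
\end{equation}}
\end{lemma}
\begin{proof}
Up to a power of $q$, $\Delta_{a,b}$ is the product of the factors $q-\eta$ with $\eta^{ab}=1$, $\eta^a\ne1$ and $\eta^b\ne1$. If $\zeta\in\mu_M$, the order of $\zeta\eta^{-1}$ is divisible by a prime factor of $a$ and by a prime factor of $b$. It is not a prime power, so $\zeta-\eta$ is a unit \cite[Prop.~2.8]{Washington}. The first assertion now follows from Lemma \ref{crt}.

For every $\zeta\in\mu_M$, including $\zeta=1$, we have
\begin{equation}\label{expansion}
\Delta_{a,b}(\zeta e^x)=\zeta^{-(a-1)(b-1)/2}\,\frac{S_{\zeta^{ab}}(abx)\,S_\zeta(x)}{S_{\zeta^a}(ax)\,S_{\zeta^b}(bx)}.
\end{equation}
We obtain \eqref{lambda} by replacing $(\zeta,x)$ with $(\zeta^d,dx)$ and applying $\delta_m$.
\end{proof}

\begin{lemma}\label{difference}
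{\sl Let $a_i=a+iMb$. Then in $R_{M,j}^*$ we have
$$\Delta_{a,b}(q^d)=\prod_{i=1}^j\Delta_{a_i,b}(q^d)^{(-1)^{i-1}\binom ji}.$$}
\end{lemma}
\begin{proof}
The integers $a_i,b,M$ are pairwise coprime, so all the factors are units. We must show that
$$w=\prod_{i=0}^j\Delta_{a_i,b}(q^d)^{(-1)^i\binom ji}$$
is equal to $1$. Since $b(b-1)/2$ is an integer, the classes of $a_i$ and of $(a_i-1)(b-1)/2$ modulo $M$ do not depend on $i$. By \eqref{expansion}, neither do the values of $\Delta_{a_i,b}(q^d)$ on $\mu_M$. The exponents add up to zero, so $w(\zeta)=1$ for all $\zeta\in\mu_M$.

Now let $1\le m<j$. On $\mu_M$ we have $\sigma_{a_i}=\sigma_a$. By \eqref{lambda}, it follows that $\lambda_m(\Delta_{a_i,b}(q^d))(\zeta)$ is a polynomial in $i$ of degree at most $m$. Its $j$-th finite difference vanishes, that is, $\lambda_m(w)=0$. Therefore $w(\zeta e^x)\equiv1\pmod{x^j}$ for all $\zeta\in\mu_M$, and $w=1$ by Lemma \ref{crt}.
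\end{proof}

\begin{proof}[Proof of Theorem \ref{lifting}]
For $j\ge k$ put $M_j=N\cdot j!$. Let $D_j$ be the subgroup of $R_{M_j,j}^*$ generated by all the $\Delta_{a,b}(q^d)$ with $a,b,M_j$ pairwise coprime. The projection maps $D_{j+1}$ into $D_j$, and we claim that it is onto.

Take a generator $\Delta_{a,b}(q^d)$ of $D_j$. If $ab$ is prime to $j+1$, the same polynomial defines an element of $D_{j+1}$. Otherwise $j+1$ is a prime number, because $ab$ has no prime factor $\le j$, and we may assume that it divides $a$. Then it does not divide $M_jb$, so it divides none of the integers $a_i=a+iM_jb$ with $1\le i\le j$. Hence the polynomials $\Delta_{a_i,b}(q^d)$ with $1\le i\le j$ define elements of $D_{j+1}$, and Lemma \ref{difference} proves the claim.

Thus every element of $D_k$ is the first term of a compatible sequence $(u_j)_{j\ge k}$ with $u_j\in D_j$. This sequence is a unit of $\Hab$. It lies in $U$ because each $u_j$ is symmetric and has value $1$ at $1$. Projecting from $R_{M_k,k}$ to $R_{N,k}$ we get the theorem.
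\end{proof}

\begin{corollary}\label{false}
{\sl The ring $\Hab$ has a unit which is not of the form $\pm q^j$.}
\end{corollary}
\begin{proof}
Take $N=5$, $k=d=1$ and $\Delta_{2,3}=q-1+q^{-1}$. We obtain a unit $u$ with $u(e^{2\pi\ii/5})=(\sqrt5-3)/2$, and this number does not have absolute value $1$.
\end{proof}

\begin{example}
For this unit, the first steps of the construction are
\begin{align*}
u&\equiv\Delta_{2,3}&&\pmod{q^5-1},\\
u&\equiv\Delta_{17,3}&&\pmod{(q^{10}-1)^2},\\
u&\equiv\Delta_{17,173}^2\,\Delta_{17,343}^{-1}&&\pmod{(q^{30}-1)^3}.
\end{align*}
Each of these polynomials vanishes at some roots of unity, but it is replaced before those roots are reached.
\end{example}

\section{The group of all units}\label{structure}

In this section we show that Habiro's conjecture becomes true modulo the symmetric units, and we find the structure of the latter.

\begin{theo}\label{group}
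{\sl We have $\Hab^*=\{\pm1\}\times q^\Z\times U$, and $U\cong\Z^\N$ as a topological group.

In particular, $\Hab^*$ has the cardinality of the continuum and its torsion subgroup is $\{\pm1\}$.}
\end{theo}

The first half of the proof of the next lemma is the classical argument for the units of finite order of an integral group ring (compare \cite{Higman}).

\begin{lemma}\label{unitary}
{\sl Let $k\ge2$ and let $w\in R_{N,k}$ satisfy $w(1)=1$, $w'(1)=0$ and $|w(\zeta)|=1$ for all $\zeta\in\mu_N$. Then $w\equiv1\pmod{q^N-1}$.}
\end{lemma}
\begin{proof}
Write $w\equiv\sum_{i=0}^{N-1}c_iq^i\pmod{q^N-1}$. Parseval's identity gives $\sum c_i^2=1$. As $w(1)=1$, we get $w=q^i+(q^N-1)h$ for some $0\le i<N$ and some $h$. Then $0=w'(1)=i+Nh(1)$, so $i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
The map $u\mapsto(u(1),u'(1)/u(1))$ is a homomorphism $\Hab^*\to\{\pm1\}\times\Z$, and it is bijective on the subgroup $\{\pm q^j\}$. Its kernel contains $U$, since $\bar u'(1)=-u'(1)$. Conversely, let $u$ be in the kernel. The number $\bar u(\zeta)$ is the complex conjugate of $u(\zeta)$, so $w=u/\bar u$ satisfies the hypotheses of Lemma \ref{unitary} for every $N$. By Lemma \ref{rigid} we have $w=1$, that is, $u\in U$. This proves the decomposition.

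For $k\ge2$, an element of finite order of $U_{N,k}$ lies in $V_1$ by Lemma \ref{unitary}, so it is trivial by Proposition \ref{filtration}. Hence $U_{N,k}$ is free of finite rank. Now $U$ is the inverse limit of the groups $U_{j!,j}$, $j\ge2$. The transition maps are onto, hence they split. It follows that $U$ is a product of at most countably many copies of $\Z$, and it remains to see that the ranks are unbounded.

For even $m\ge2$ we have $P_m(1)=B_m/m\ne0$, where $B_m$ is the Bernoulli number. If $a,b$ are distinct primes larger than $k$, then $\Delta_{a,b}\in U_{1,k}$ by Theorem \ref{lifting}, and
$$\lambda_m(\Delta_{a,b})(1)=(a^m-1)(b^m-1)B_m/m\qquad(m\text{ even},\ 2\le m<k).$$
These functions of $(a,b)$ are linearly independent, so $\rk U_{1,k}\ge\lfloor(k-1)/2\rfloor$.
\end{proof}

\section{General quotients}\label{quotients}

We now describe the groups $U_{N,k}$. Theorem \ref{group} might suggest that every symmetric unit of $R_{N,k}$ has a positive power which lifts to $\Hab^*$. This is true for $k=1$, but for $k\ge2$ there is one more condition.

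\begin{definition}\label{defbal}
A function $f\colon\mu_N\to\C$ is {\it balanced} if, for every prime $\ell$, every power $\ell^s>1$ dividing $N$ and every $\zeta\in\mu_N$ of order prime to $\ell$,
\begin{equation}\label{balanced}
\sum_{\omega\in O}\ \sum_{\eta\in\mu_{\ell^s}}\big(f(\omega\eta)-f(\omega)\big)=0,
\end{equation}
where $O$ is the finite set $\{\zeta,\zeta^\ell,\zeta^{\ell^2},\dots\}$. For $k\ge2$, a unit $u$ of $R_{N,k}$ is {\it balanced} if $\lambda_1(u)$ is. All units of $R_{N,1}$ are regarded as balanced.
\end{definition}

We denote by $E_{N,k}$ the group of the symmetric and balanced units $u$ of $R_{N,k}$ with $u(1)=1$. We denote by $C_{N,k}$ the subgroup of $R_{N,k}^*$ generated by the elements $\Delta_{a,b}(q^d)$ of Theorem \ref{lifting}.

\begin{theo}\label{image}
{\sl For all $N,k\ge1$ we have $C_{N,k}\subseteq U_{N,k}\subseteq E_{N,k}$, and $C_{N,k}$ has finite index in $E_{N,k}$.}
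\end{theo}

The first inclusion is Theorem \ref{lifting}. The second inclusion and the finiteness of the index are proved in the next two subsections.

\subsection{The units of $\Hab$ are balanced}

\begin{prop}\label{reciprocity}
{\sl If $u\in\Hab^*$, then $\lambda_1(u)$ is balanced on $\mu_N$ for every $N$.}
\end{prop}

We shall use the Hilbert symbols of order $p^r$ of a number field containing $\mu_{p^r}$ (see \cite[Ch.~V, \S3 and Ch.~VI, \S8]{Neukirch}). The symbol is trivial at a complex place, at a place where one entry is a $p^r$-th power, and at a finite place not above $p$ where both entries are units. The product of the symbols over all places is $1$. We also quote two theorems, in the special cases that we need; in both, $\log$ is the $p$-adic logarithm.

\begin{theo}[Iwasawa \cite{Iwasawa}; see also {\cite[Ch.~V, \S3]{Neukirch}}]\label{iwasawa}
{\sl Let $p\ge5$ be a prime, let $\xi$ be a root of unity of order $p^r$, and let $A\in1+p\Z_p$ and $B\in\Z_p[[x]]^*$. The Hilbert symbol of order $p^r$ of the field $\Q_p(\xi)$ satisfies $(A,B(\xi-1))=\xi^{\pm e}$, where
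$$e=\frac{\log A}{p^r}\,\Tr_{\Q_p(\xi)/\Q_p}\Big(\xi\,\frac{B'(\xi-1)}{B(\xi-1)}\Big)\in\Z_p$$
and the sign depends only on the normalization of the symbol.}
\end{theo}

\begin{theo}[Brumer \cite{Brumer}]\label{brumer}
{\sl Let $p$ be an odd prime. If $\alpha_1,\dots,\alpha_t\in1+p\Z_p$ are algebraic over $\Q$ and multiplicatively independent, then $\log\alpha_1,\dots,\log\alpha_t$ are linearly independent over the algebraic closure of $\Q$ in $\overline\Q_p$.}
\end{theo}

The proof of the next lemma uses the norm operator of Coleman \cite{Coleman}. For a rational function $g$ we write $Dg=qg'/g$.

\begin{lemma}\label{trace}
{\sl Let $p$ be an odd prime, $r\ge1$ and $\zeta\in\mu_{p-1}$. If the values of $g\in\Z[q]$ on $\zeta\mu_{p^r}$ are units, then
$$\sum_{\xi\text{ of order }p^r}Dg(\zeta\xi)\equiv-p^{r-1}Dg(\zeta)\pmod{p^r\Z[\zeta]}.$$}
\end{lemma}
\begin{proof}
For $0\le i\le r$ define $g_i\in\Z[q]$ by $g_i(q^{p^i})=\prod_{\xi\in\mu_{p^i}}g(\xi q)$. Each $\xi$ is congruent to $1$ modulo the prime above $p$. Hence the product is congruent to $g(q)^{p^i}\equiv g(q^{p^i})$ modulo $p$, and $g_i\equiv g\pmod p$. Since $\zeta^p=\zeta$, the value $g_i(\zeta)$ is a unit and
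$$\sum_{\xi\in\mu_{p^i}}Dg(\zeta\xi)=p^iDg_i(\zeta)\equiv p^iDg(\zeta)\pmod{p^{i+1}\Z[\zeta]}.$$
Subtract the case $i=r-1$ from the case $i=r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reciprocity}]
Fix $\ell^s$ and $\zeta$ as in Definition \ref{defbal}. The function $f=\lambda_1(u)$ is defined on all roots of unity and commutes with the Galois action. The same is true of
$$F(\omega)=\sum_{\eta\in\mu_{\ell^s}}\big(f(\omega\eta)-f(\omega)\big)\in\Z[\omega].$$
Let $K\subseteq\Q(\zeta)$ be the fixed field of $\zeta\mapsto\zeta^\ell$. The left side of \eqref{balanced} is the algebraic integer
$$c=\Tr_{\Q(\zeta)/K}F(\zeta).$$
We shall show that $c$ is divisible by every prime $p\ge5$ with $p\equiv1\pmod N$. There are infinitely many such primes, so this gives $c=0$.

Fix such a $p$. It is different from $\ell$ and it splits completely in $\Q(\zeta)$. The prime $\ell$ splits completely in $K$. Choose a generator $\pi$ of a positive power of a prime of $K$ above $\ell$, and put $\alpha=\pi^{p-1}$. Then $\alpha$ is a unit outside $\ell$ and $\alpha\equiv1\pmod p$. Its conjugates under $G=\mathrm{Gal}(K/\Q)$ generate powers of distinct primes, so they are multiplicatively independent.

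Let $r\ge1$ and let $\xi$ have order $p^r$. Choose $g\in\Z[q]$ representing $u$ in $R_{Np^r,2}$, and put
$$\tilde g(q)=\prod_{\eta\in\mu_{\ell^s}}g(\eta q)\in\Z[q],\qquad v=\tilde g/g^{\ell^s}.$$
On $\zeta\mu_{p^r}$ the values of $g$ and $\tilde g$ are units, and $Dv=F$. Lemma \ref{trace}, applied to $g$ and to $\tilde g$, gives
\begin{equation}\label{tr}
\Tr_{\Q(\zeta,\xi)/\Q(\zeta)}F(\zeta\xi)=p^{r-1}t_r,\qquad t_r\in\Z[\zeta],\quad t_r\equiv-F(\zeta)\pmod p.
\end{equation}
Moreover $\tilde g\equiv g^{\ell^s}\pmod\ell$, so $\beta=v(\zeta\xi)$ is a unit congruent to $1$ modulo $\ell$.

Consider the Hilbert symbols $(\alpha,\beta)$ of order $p^r$ of the totally complex field $\Q(\zeta,\xi)$. They are trivial at the places not above $p\ell$. They are also trivial above $\ell$, where $\beta$ is a $p^r$-th power by Hensel's lemma.

The places above $p$ correspond to the embeddings $\tau\colon\Q(\zeta)\to\Q_p$. Each $\tau$ extends to an embedding $\Q(\zeta,\xi)\to\Q_p(\xi)$ which fixes $\xi$ and identifies the completion with $\Q_p(\xi)$. Apply Theorem \ref{iwasawa} to $A=\tau\alpha$ and $B(x)=v(\tau(\zeta)(1+x))$. We have $\xi B'(\xi-1)/B(\xi-1)=\tau F(\zeta\xi)$, so by \eqref{tr} the exponent $e$ is $p^{-1}\log(\tau\alpha)\,\tau(t_r)$. The product formula now reads
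$$\sum_{\tau\colon\Q(\zeta)\to\Q_p}\log(\tau\alpha)\,\tau(t_r)\equiv0\pmod{p^{r+1}}.$$
The same argument applies to each conjugate of $\alpha$. Putting $c_r=\Tr_{\Q(\zeta)/K}t_r$, we obtain
\begin{equation}\label{system}
\sum_{\tau\colon K\to\Q_p}\log(\tau\gamma\alpha)\,\tau(c_r)\equiv0\pmod{p^{r+1}}\qquad\text{for all }\gamma\in G.
\end{equation}

The matrix $(\log\tau\gamma\alpha)_{\gamma,\tau}$ does not depend on $r$. Since $G$ is abelian, its determinant is, up to sign,
$$\prod_{\chi\in\widehat G}\ \sum_{\gamma\in G}\chi(\gamma)\log(\tau_0\gamma\alpha),$$
where $\tau_0$ is a fixed embedding. By Theorem \ref{brumer} this is not zero. So \eqref{system} forces $\tau(c_r)\in p\Z_p$ for all $\tau$ when $r$ is large, and then $p$ divides $c_r$. As $c_r\equiv-c\pmod p$ by \eqref{tr}, $p$ divides $c$.
\end{proof}

\subsection{The rank of $C_{N,k}$}

Fix $N$. For $m\ge0$ let $W_m$ be the space of the functions $f\colon\mu_N\to\C$ such that $f(\zeta^{-1})=(-1)^mf(\zeta)$, subject to the following additional conditions:
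\begin{itemize}
\item if $m=0$, the sum of $f$ over the elements of order $n$ is zero for each $n\mid N$;
\item if $m=1$, $f$ is balanced.
\end{itemize}
Note that $\dim W_0=\rho(N)$. If $u$ is symmetric, then $u(\zeta^{-1}e^x)=u(\zeta e^{-x})$. Since algebraic units have norm $\pm1$, it follows that $\lambda_m(E_{N,k})\subseteq W_m$ for $m<k$.

The following lemma is a computation with distribution relations, of the kind found in \cite{Bass} for $m=0$ and in \cite{Kubert}.

\begin{lemma}\label{span}
{\sl Let $Y_m$ be the space spanned by the restrictions to $\mu_N$ of the functions $\sigma_cP_m$, $c\ge1$. Then $W_m\subseteq Y_m$.}
\end{lemma}
\begin{proof}
We first choose coordinates. Write $N=\prod p^{e_p}$, and for a divisor $n=\prod p^{i_p}$ of $N$ put $\omega_n=\prod_p\exp(2\pi\ii/p^{i_p})$. For a primitive Dirichlet character $\chi$ of conductor $\ff$, and for $\ff\mid n\mid N$, put
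$$f(\chi,n)=\frac1{\phi(n)}\sum_{a\in(\Z/n\Z)^*}\bar\chi(a)f(\omega_n^a).$$
By Fourier inversion, these numbers are coordinates on the space of all functions on $\mu_N$. If $a$ is prime to $N$, then $\sigma_a$ multiplies $f(\chi,n)$ by $\chi(a)$. Hence $Y_m$ is the sum of its $\chi$-components, and we may treat one $\chi$ at a time. We may assume that $\chi(-1)=(-1)^m$, and that $\chi\ne1$ if $m=0$, since the other components of an element of $W_m$ are zero.

Write $\ff=\prod p^{c_p}$. The coordinates identify the $\chi$-component of the space of all functions with $\bigotimes_{p\mid N}X_p$, where $X_p$ is the space of the sequences $(y_i)_{c_p\le i\le e_p}$. Let $T_p=\sigma_c$, where $c\equiv p\pmod{p^{e_p}}$ and $c\equiv1\pmod{N/p^{e_p}}$. We have $\omega_n^c=\omega_{n/p}$ if $p\mid n$, and $\omega_n^c=\omega_n$ otherwise. So $T_p$ acts only on the factor $X_p$, by
$$T_p(y_{c_p},y_{c_p+1},\dots)=\begin{cases}(0,y_{c_p},y_{c_p+1},\dots)&\text{if }c_p>0,\\(y_0,y_0,y_1,\dots)&\text{if }c_p=0.\end{cases}$$

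Next we check that $P_m(\chi,\ff)\ne0$. Replacing $\omega_\ff$ by $e^{2\pi\ii/\ff}$ only multiplies this number by a root of unity. For $m=0$ we have $P_0(\zeta)=\log|1-\zeta|$ when $\zeta\ne1$, and we get a non-zero multiple of $L(1,\chi)$ by \cite[Thm~4.9]{Washington}. For $m\ge1$, the partial fraction expansion of the hyperbolic cotangent gives
$$P_m(e^{2\pi\ii a/\ff})=(-1)^{m-1}(m-1)!\Big(\frac{\ff}{2\pi\ii}\Big)^m\sum_{\substack{j\equiv a\ (\mathrm{mod}\ \ff)\\ j\ne0}}\frac1{j^m},$$
with symmetric summation if $m=1$. As $\chi(-1)=(-1)^m$, we get a non-zero multiple of $L(m,\bar\chi)$. These $L$-values do not vanish, by Dirichlet's theorem at the point $1$ and by the Euler product at the points $m\ge2$.

We now compute the other coordinates of $P_m$. The product $\prod_{\eta\in\mu_p}S_{\zeta\eta}(x)$ is a constant multiple of $S_{\zeta^p}(px)$, and the constant is $\pm1$ if $\zeta^p\ne1$. Hence
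$$\sum_{\eta\in\mu_p}P_m(\zeta\eta)=p^mP_m(\zeta^p),$$
unless $m=0$ and $\zeta^p=1$. This exception will not occur, because $\ff>1$ when $m=0$. Choose $b_p\equiv1\pmod{p^{e_p}}$ with $b_p\equiv p\pmod{N/p^{e_p}}$, and put $\theta_p=p^{m-1}\chi(b_p)$. Let $\ff\mid n$ and $np\mid N$, so that $\omega_{np}^p=\omega_n^{b_p}$. Grouping the terms of $P_m(\chi,np)$ according to the class of $a$ modulo $n$, we find
$$P_m(\chi,np)=\begin{cases}\theta_p\,P_m(\chi,n)&\text{if }p\mid n,\\[4pt] \dfrac{p\theta_p-1}{p-1}\,P_m(\chi,n)&\text{if }p\nmid n.\end{cases}$$
Thus the $\chi$-component of $P_m$ is a non-zero multiple of a pure tensor $\bigotimes_py^{(p)}$, where each $y^{(p)}$ has first entry $1$. It follows that $Y_m$ contains $\bigotimes_pX_p'$, where $X_p'$ is spanned by the vectors $T_p^iy^{(p)}$, $i\ge0$. There are three cases.
\begin{itemize}
\item If $c_p>0$, these vectors form a triangular system, so $X_p'=X_p$.
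\item If $c_p=0$ and $\theta_p\ne1$, the vector $(1-T_p)y^{(p)}$ has first entry $0$ and second entry $p(\theta_p-1)/(p-1)\ne0$. Its images under the powers of $T_p$ span the sequences with first entry $0$, and again $X_p'=X_p$.
\item If $c_p=0$ and $\theta_p=1$, then $X_p'$ is the line of the constant sequences. This happens exactly when $m=1$ and $\chi(p)=1$.
\end{itemize}

This proves the lemma for $m\ne1$. Finally, let $f\in W_1$ and let $p\mid N$ satisfy $\chi(p)=1$. By \eqref{balanced} with $\ell=p$, the mean of $f$ on $O\mu_{p^s}$ equals its mean on $O$ for $0\le s\le e_p$. By subtraction, the same holds for the mean on the set of the products $\omega\eta$ with $\omega\in O$ and $\eta$ of order exactly $p^s$. Since $\chi(ap)=\chi(a)$, we deduce that $f(\chi,np^s)=f(\chi,n)$ whenever $p\nmid n$. So the $\chi$-component of $f$ lies in $\bigotimes_pX_p'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{image}]
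The inclusions follow from Theorem \ref{lifting} and Proposition \ref{reciprocity}. Since $E=E_{N,k}$ is finitely generated, it is enough to prove that
\begin{equation}\label{ranks}
\rk E\le\sum_{m=0}^{k-1}\dim W_m\le\rk C_{N,k}.
\end{equation}

By Proposition \ref{filtration}, $E/(E\cap V_1)$ has rank at most $\rho(N)=\dim W_0$. For $1\le m<k$, the same proposition identifies $(E\cap V_m)/(E\cap V_{m+1})$ with a group of elements $h\in R_{N,1}$ which, as functions on $\mu_N$, belong to $W_m$. Now $R_{N,1}\otimes\C$ is the space of all functions on $\mu_N$, so elements of $R_{N,1}$ which are independent over $\Z$ remain independent over $\C$. Hence this quotient has rank at most $\dim W_m$, and the first inequality follows.

Let $Y\subseteq\bigoplus_{m<k}W_m$ be the complex span of the image of $C_{N,k}$ under $(\lambda_0,\dots,\lambda_{k-1})$. For the second inequality we show that $Y$ is the whole space. Fix $d\ge1$ and positive integers $a_0,b_0$ prime to $N$, and consider the vector-valued polynomial
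$$\Psi(s,t)=\Big(d^m(s^m\sigma_{a_0}-1)(t^m\sigma_{b_0}-1)\,\sigma_dP_m\Big)_{0\le m<k}.$$
By \eqref{lambda}, $\Psi(a,b)\in Y$ whenever $a\equiv a_0$ and $b\equiv b_0\pmod N$ are distinct primes larger than $N$ and $k$. No non-zero polynomial vanishes at all these pairs, so all the coefficients of $\Psi$ lie in $Y$.

Take $a_0=b_0=1$ and $1\le m<k$. The coefficient of $s^mt^m$ has $d^m\sigma_dP_m$ in position $m$ and zero elsewhere. By Lemma \ref{span}, $Y$ contains $\bigoplus_{1\le m<k}W_m$.

Take now $a_0=b_0$ arbitrary. The projection of $Y$ to $W_0$ contains $(\sigma_{a_0}-1)^2Y_0$, hence $(\sigma_{a_0}-1)^2W_0$. These spaces span $W_0$, because the trivial character of $(\Z/N\Z)^*$ does not occur in $W_0$. This proves \eqref{ranks}.
\end{proof}

Theorems \ref{group} and \ref{image} give the first part of Theorem C. The second part is contained in the following corollary.

\begin{corollary}\label{values}
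{\sl For every $N$, the image of $\Hab^*$ in $\prod_{n\mid N}\Z[\zeta_n]^*$ has finite index.}
\end{corollary}
\begin{proof}
The product is finitely generated of rank $\rho(N)$. It contains $U_{N,1}$, which has rank $\rho(N)$ by \eqref{ranks}.
\end{proof}

\subsection{Concluding remarks}

Our description of $\Hab^*$ can be summed up in three statements.
\begin{itemize}
\item Every unit is uniquely of the form $\pm q^ju$ with $u\in U\cong\Z^\N$.
\item Modulo any $(q^N-1)^k$, a positive power of $u$ is a product of polynomials $\Delta_{a,b}(q^d)$ and of their inverses.
\item A symmetric unit of $R_{N,k}$ has a positive power which lifts to $\Hab^*$ if and only if it is balanced.
\end{itemize}

The next examples show that the last condition is sometimes empty and sometimes not.

\begin{example}
Let $N$ be a prime power. Then only $O=\{1\}$ occurs in \eqref{balanced}, and every function with $f(\zeta^{-1})=-f(\zeta)$ is balanced. So every symmetric unit of $R_{N,k}$ has a positive power which lifts to $\Hab^*$.
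\end{example}

\begin{example}
The element $v=1+(q^{14}-1)(q-q^{-1})$ is a symmetric unit of $R_{14,2}$, and $\lambda_1(v)(\omega)=14(\omega-\omega^{-1})$. Take $\ell^s=2$ and $O=\{\zeta_7,\zeta_7^2,\zeta_7^4\}$. The left side of \eqref{balanced} is
$$-28\sum_{\omega\in O}(\omega-\omega^{-1})=\pm28\sqrt{-7}.$$
Hence no positive power of $v$ lifts to $\Hab^*$, although all the values of $v$ are equal to $1$.
\end{example}

Two questions are left open: the exact value of $[E_{N,k}:U_{N,k}]$, and whether a value of a unit of $\Hab$ can be a non-cyclotomic unit.

\appendix
\section{Indices}

Here we make Theorem C more precise in two cases. For an odd prime $p$, let $h_p^+$ be the class number of $\Q(\zeta_p+\zeta_p^{-1})$.

\begin{prop}
{\sl The index of the image of $\Hab^*$ in $R_{p,1}^*$ divides $h_p^+$. In particular, if $h_p^+=1$, then every unit of $\Z[q]/(q^p-1)$ lifts to $\Hab^*$.}
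\end{prop}
\begin{proof}
Put $\zeta=\zeta_p$. If $u\in R_{p,1}^*$, then $u(\zeta)\equiv u(1)=\pm1\pmod{1-\zeta}$. So $u(\zeta)$ determines $u$, and we regard $R_{p,1}^*$ as a subgroup of $\Z[\zeta]^*$. Let $I\subseteq R_{p,1}^*$ be the image of $\Hab^*$. The group $C$ generated by $\pm\zeta$ and by the elements $\varepsilon_a=(\zeta^a-1)/(\zeta-1)$, $p\nmid a$, has index $h_p^+$ in $\Z[\zeta]^*$ \cite[\S8.1]{Washington}. It is therefore enough to show that $C\cap R_{p,1}^*\subseteq I$.

Any two non-zero classes modulo $p$ have coprime positive representatives $a,b$. By Theorem \ref{lifting}, $I$ contains $\varepsilon_{ab}/(\varepsilon_a\varepsilon_b)$, as well as $\pm\zeta$. Hence each element of $C$ is the product of some $\varepsilon_a$ and of an element of $I$. If it lies in $R_{p,1}^*$, then $a\equiv\varepsilon_a\equiv\pm1\pmod{1-\zeta}$. In this case $\varepsilon_a$ is $1$ or $-\zeta^{-1}$, and both belong to $I$.
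\end{proof}

\begin{prop}
{\sl We have $\{u''(1)\mid u\in U\}=48\Z$. Consequently $[E_{1,3}:U_{1,3}]=24$.}
\end{prop}
\begin{proof}
Put $z=q-2+q^{-1}$. At the roots of unity of order $1,6,4,3,2$ it takes the values $0,-1,-2,-3,-4$. Up to a power of $q$, the polynomial $Q=z^2(z+1)(z+2)(z+3)(z+4)$ is a product of cyclotomic polynomials, so $\Z[q,q^{-1}]/(Q)$ is a quotient of $\Hab$. This ring is free over $\Z[z]/(Q)$ with basis $1,q$. Write the image of $u\in U$ as $A(z)+B(z)q$. Symmetry gives $B(z)(2q-z-2)=0$, so $2B=0$ and $B=0$ in $\Z[z]/(Q)$.

We have $A(0)=1$, and the integers $A(-1),\dots,A(-4)$ are units, hence equal to $\pm1$. Congruences modulo $4$ and $3$ give $A(-4)=A(-3)=1$, and then $A(-1)=1$. So $z(z+1)(z+3)(z+4)$ divides $A-1$. This gives $A(-2)\equiv1\pmod4$, that is, $A(-2)=1$. Therefore $z(z+1)\cdots(z+4)$ divides $A-1$, and $u''(1)=2A'(0)\in48\Z$.

On $U$ the map $u\mapsto u''(1)=\lambda_2(u)(1)$ is a homomorphism. By Theorem \ref{lifting} with $N=1$ and $k=3$, its image contains $(a^2-1)(b^2-1)/12$ for $(a,b)=(5,7)$ and $(5,11)$. These numbers are $96$ and $240$, and they generate $48\Z$. The last assertion follows because $E_{1,3}=\{1+c(q-1)^2\mid c\in\Z\}$.
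\end{proof}

\end{document}
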